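\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Short existence proofs for an atmospheric model]
{Short existence proofs for an asymptotic model of atmospheric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
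We give short proofs of the two theorems of Matioc and Roberti on a model for
nonlinear waves in the troposphere. Both start from one elementary estimate
for the nonlinearity on vertical segments. Local well-posedness then follows
from a single contraction argument for the heat semigroup. Global weak
solutions with $L_2$-data are obtained by delaying the advecting velocity.
This makes the approximate problems linear and solvable on the whole strip,
and one passage to the limit suffices.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:1}

This note concerns the evolution problem
\begin{equation}\label{PB0}
\left.
\arraycolsep=1.4pt
\begin{array}{rcll}
u_t+uu_x+vu_y&=&\mu\Delta u+\alpha u+\beta v+K\quad&\text{in $\Om$, $t>0$,}\\[1ex]
u_x+v_y&=&0&\text{in $\Om$, $t>0$,}
\end{array}
\right\}
\end{equation}
posed in the strip $\Om\coloneqq\R\times(0,1)$, whose points we write as
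$z=(x,y)$. The constants $\mu>0$ and $\alpha,\beta\in\R$, the forcing $K$, and
the initial value $u_0$ of $u$ are given. The horizontal velocity $u$ vanishes
on $\p\Om$, and the vertical velocity $v$ vanishes on $\{y=0\}$.

Constantin and Johnson \cite{CJ22} obtained \eqref{PB0} as an asymptotic
description of nonlinear waves in the troposphere, the morning glory cloud
being the motivating example. Matioc and Roberti \cite{MR23} proved local
well-posedness and the existence of global weak solutions. Afterwards,
Alonso-Or\'an and Granero-Belinch\'on \cite{AG24} obtained decay estimates and
global classical solutions for small data, and Matioc, Roberti, and Walker
\cite{MRW24} revisited the model as an application of an abstract theory in
critical spaces. Holst and Rademacher \cite{HR24} solved a horizontally
periodic variant with an additional pressure, using the Galerkin method and
the Aubin--Lions lemma. Recently, Li, Ma, and Wang \cite{LMW26} showed that
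strong solutions with large $H^1$-data are global, by estimating successively
$u$ in $L_4$, $v$ in $L_2$, and $\nabla u$ in $L_2$. They work in a periodic
channel with mixed boundary conditions and remark that their argument adapts
to the strip. Our aim is to prove the two theorems of \cite{MR23} directly,
without using any of these results.

As in \cite{MR23}, we eliminate $v=-Tu_x$, where
\[
Tf(x,y)\coloneqq\int_0^yf(x,\eta)\,\mathrm{d}\eta .
\]
With the abbreviations
\[
B(w,u)\coloneqq wu_x-u_yTw_x\qquad\text{and}\qquad Lu\coloneqq\alpha u-\beta Tu_x,
\]
the problem becomes
\begin{equation}\label{PB}
u_t=\mu\Delta u-B(u,u)+Lu+K\ \text{ in $\Om$},\qquad
u=0\ \text{ on $\p\Om$},\qquad u(0)=u_0.
\end{equation}

\subsection{Main results}

For $1\leq s\leq 2$, let $H^s_D(\Om)\coloneqq H^s(\Om)\cap H^1_0(\Om)$.
A classical solution is a solution to \eqref{PB} which belongs to the first
three spaces in \eqref{reg} below. H\"older continuity is always understood on
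compact time intervals.

\begin{thm}[Local well-posedness]\label{MT1}
Let $s\in[1,2)$ and let $K:[0,\infty)\to L_2(\Om)$ be H\"older continuous.
For every $u_0\in H^s_D(\Om)$, problem \eqref{PB} has a unique maximal
classical solution, defined on an interval $[0,T^+)$ with $T^+>0$, and
\begin{equation}\label{reg}
\begin{aligned}
u&\in\rC([0,T^+),H^s_D(\Om))\cap\rC((0,T^+),H^2_D(\Om))\\
&\quad\cap\rC^1((0,T^+),L_2(\Om))\cap\rC^{s/2}([0,T^+),L_2(\Om)).
\end{aligned}
\end{equation}
If $u(\cdot\,;\sigma,u_0)$ denotes the solution with forcing $K(\sigma+\cdot)$,
then
\[
(t,(\sigma,u_0))\mapsto(\sigma+t,u(t;\sigma,u_0))
\]
is a semiflow on $[0,\infty)\times H^s_D(\Om)$. In particular, it has an open
domain and is continuous.
\end{thm}

This contains \cite[Theorem~1.1]{MR23}, where $s>1$ and $K$ is locally
Lipschitz continuous with values in $H^r(\Om)$ for some $r>0$. The semiflow
property for time-dependent $K$ is obtained there, too, by adjoining time to
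the unknown. If $K$ does not depend on time, the variable $\sigma$ can be
dropped.

For the second result we set
\[
\gamma\coloneqq1+\alpha+\frac{\beta^2}{2\mu}\qquad\text{and}\qquad
\E(u)\coloneqq\frac12\int_\Om u^2\dz .
\]
A \emph{test function} on $[0,t]$ is a Lipschitz function
$\phi:[0,t]\times\overline\Om\to\R$ which has bounded support and vanishes on
$[0,t]\times\p\Om$.

\begin{thm}[Global weak solutions]\label{MT2}
Let $u_0\in L_2(\Om)$, and let $K\in L_2(0,t;L_2(\Om))$ for all $t>0$. There
is a weakly continuous function $u:[0,\infty)\to L_2(\Om)$ with $u(0)=u_0$
such that the following hold for every $t>0$:
\begin{itemize}
\item[(i)] $u\in L_\infty(0,t;L_2(\Om))\cap L_2(0,t;H^1_0(\Om))$;
\item[(ii)] for every test function $\phi$ on $[0,t]$,
\begin{align*}
&\int_\Om u(t)\phi(t)\dz-\int_\Om u_0\phi(0)\dz-\int_0^t\int_\Om u\phi_t\dz\dtau\\
&\quad+\int_0^t\int_\Om\big[\mu\nabla u\cdot\nabla\phi+u\phi_yTu_x
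+\phi\,(2uu_x-\alpha u+\beta Tu_x-K)\big]\dz\dtau=0;
\end{align*}
\item[(iii)] $u$ satisfies the energy inequality
\begin{equation}\label{En}
\begin{aligned}
&\E(e^{-\gamma t}u(t))
+\frac12\int_0^t\int_\Om e^{-2\gamma\tau}\big(\mu|\nabla u|^2+u^2\big)\dz\dtau\\
&\qquad\leq\E(u_0)+\frac12\int_0^t\int_\Om e^{-2\gamma\tau}K^2\dz\dtau .
\end{aligned}
\end{equation}
\end{itemize}
\end{thm}

This contains \cite[Theorem~1.2]{MR23}. The smooth test functions used there
(tacitly with bounded first derivatives, so that the integrals exist) are
admissible in (ii). Moreover, $\gamma$ is taken to be positive there, and then
\eqref{En} implies the inequality of \cite{MR23}, which has no weight in front
of $K^2$.\footnote{For $\gamma<0$ the weight cannot be omitted. If $K\neq0$ is
independent of time, the unweighted inequality would force
$u\in L_\infty(0,\infty;L_2(\Om))\cap L_2(0,\infty;H^1(\Om))$. Then (ii) would
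give $t\int_\Om K\phi\dz=O(\sqrt t)$ as $t\to\infty$ for all
$\phi\in\rC_0^\infty(\Om)$, a contradiction.}

Both proofs start from Lemma~\ref{L:B}, which estimates $B$ on each vertical
segment. Estimates of this type are familiar from the primitive equations, and
close relatives appear in \cite[Section~3]{HR24} and \cite[Section~3]{LMW26}.
In Section~\ref{Sec:2} we deduce that $B$ maps $H^1_0\times H^1_0$ into
$H^{-2/3}$. The loss is less than two derivatives, so the semigroup method of
Fujita and Kato \cite{FK64} applies without singular time weights. This
replaces the quasilinear theory, the multiplication theorem, and the
perturbation of generators used in \cite{MR23}.

In Section~\ref{Sec:3}, which uses nothing from Section~\ref{Sec:2} beyond
Section~\ref{SS:21}, we replace the first argument of $B$ by an average of
earlier values of $u$. This is the retardation device of Caffarelli, Kohn, and
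Nirenberg \cite[Appendix]{CKN82}. By Lemma~\ref{L:B}, no smoothing in space is
needed here. Compactness comes from Poincar\'e's inequality on small squares;
this is Friedrichs' inequality, used as in Hopf's work \cite{Ho51}. Compared
with \cite{MR23}, we need no exhaustion of the strip, no Galerkin system, no
regularization of $K$, and no Aubin--Lions lemma. There is one limit instead
of two, and time-dependent test functions are admissible from the start.

\section{Local well-posedness of \eqref{PB}}\label{Sec:2}

\subsection{Preliminaries}\label{SS:21}

We write $\|\cdot\|_q$ for $L_q$-norms and
$\la f,g\ra\coloneqq\int_\Om f\cdot g\dz$, and we use the same brackets for the
duality pairings which extend this integral. For a function $f$ on $\Om$, let
\[
[f](x)\coloneqq\|f(x,\cdot)\|_{L_2(0,1)},\qquad x\in\R .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{T}
|Tf(x,y)|\leq[f](x),\qquad\text{and hence}\qquad\|Tf\|_2\leq\|f\|_2 .
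\end{equation}
Every $u\in V\coloneqq H^1_0(\Om)$ satisfies $u=Tu_y$, so that
$\|u\|_2\leq\|u_y\|_2$. We equip $V$ with the norm $\|\nabla u\|_2$. By
\eqref{T}, the operator $L:V\to L_2(\Om)$ is bounded.

\begin{lemma}\label{L:B}
For all $w,u,\phi\in V$ we have
\begin{gather}
[B(w,u)]\leq[\nabla w]\,[\nabla u]\qquad\text{a.e.\ in $\R$},\label{B1}\\
|\la B(w,u),\phi\ra|\leq\|\nabla w\|_2\|\nabla u\|_2\|[\phi]\|_\infty
\leq\|\nabla w\|_2\|\nabla u\|_2\|\nabla\phi\|_2,\label{B2}\\
\la B(w,u),\phi\ra=-\la B(w,\phi),u\ra.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Since $w=Tw_y$, \eqref{T} yields
\[
[B(w,u)]\leq[w_y][u_x]+[w_x][u_y]\leq[\nabla w][\nabla u].
\]
The first inequality in \eqref{B2} follows by applying the Cauchy--Schwarz
inequality in $y$ and then in $x$. The second holds because
$[\phi]^2\leq2\|\phi\|_2\|\phi_x\|_2\leq\|\nabla\phi\|_2^2$, by the fundamental
theorem of calculus in $x$. For functions in $\rC_0^\infty(\Om)$ we obtain
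\eqref{B3} by integrating the identity
\[
B(w,u)\phi+B(w,\phi)u=(wu\phi)_x-(u\phi\,Tw_x)_y .
\]
The general case follows by density and \eqref{B2}.
\end{proof}

\subsection{The semilinear formulation}

Write $u=\sum_{k\geq1}u_k(x)\sqrt2\sin(k\pi y)$ and take the Fourier transform
in $x$. The Dirichlet operator $-\Delta$ then becomes multiplication by
$m\coloneqq\xi^2+k^2\pi^2\geq1+\xi^2$. For $a\in\R$, let $E_a$ be the Hilbert
space with norm
\[
\|u\|_{E_a}^2\coloneqq\sum_{k\geq1}\int_\R m^a|\widehat u_k(\xi)|^2\,\mathrm{d}\xi .
\]
Then $E_0=L_2(\Om)$, $E_{-a}=E_a'$, and $E_a=H^a_D(\Om)$ for $1\leq a\leq2$.
The last identity is the standard description of the domains of the powers of
the Dirichlet Laplacian, see \cite[Theorem~13.3]{Am84}.

The heat semigroup $U(t)\coloneqq e^{\mu t\Delta}$ acts as multiplication by
$e^{-\mu tm}$. It is therefore strongly continuous and analytic on each $E_a$,
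and for $a\leq b$, $\theta\in[0,1]$, and $t>0$ we have
\begin{equation}\label{U}
\|U(t)\|_{\kL(E_a,E_b)}\leq Ct^{-(b-a)/2},\qquad
\|U(t)-1\|_{\kL(E_{b+2\theta},E_b)}\leq Ct^\theta .
\end{equation}
In the rest of this section $J=[0,t_*]$ is a compact interval, and
\[
Sf(t)\coloneqq\int_0^tU(t-\tau)f(\tau)\dtau .
\]

\begin{lemma}\label{L:S}
If $a\leq b$, $\theta>0$, and $b+2\theta<a+2$, then
$S:\rC(J,E_a)\to\rC^\theta(J,E_b)$ is bounded.
\end{lemma}

\begin{proof}
Let $\max_J\|f\|_{E_a}\leq1$. By \eqref{U}, $Sf$ is bounded in
$E_{b+2\theta}$. Hence the $E_b$-norm of
\[
Sf(t+h)-Sf(t)=(U(h)-1)Sf(t)+\int_t^{t+h}U(t+h-\tau)f(\tau)\dtau
\]
is at most $C(h^\theta+h^{1-(b-a)/2})\leq Ch^\theta$.
\end{proof}

We also use the following linear fact \cite[Corollary~4.3.3]{Pa83}, valid for
every analytic semigroup: if $u_0\in E_0$ and $f:J\to E_0$ is H\"older
continuous, then $u=U(\cdot)u_0+Sf$ belongs to
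$\rC((0,t_*),E_2)\cap\rC^1((0,t_*),E_0)$ and solves $u_t=\mu\Delta u+f$.

\begin{lemma}\label{L:F}
The bilinear maps $B:E_1\times E_1\to E_{-2/3}$ and
$B:E_{5/4}\times E_{5/4}\to E_0$ are bounded.
\end{lemma}

\begin{proof}
Parseval's identity in $y$ and the embeddings
$H^{2/3}(\R)\hookrightarrow L_\infty(\R)$ and
$H^{1/4}(\R)\hookrightarrow L_4(\R)$ give
\begin{align*}
\|[\phi]\|_\infty^2&\leq\sum_{k\geq1}\|\phi_k\|_\infty^2\leq C\|\phi\|_{E_{2/3}}^2,\\
\|[\nabla u]\|_4^2&\leq\sum_{k\geq1}\big(\|u_k'\|_4^2+k^2\pi^2\|u_k\|_4^2\big)
\leq C\|u\|_{E_{5/4}}^2 .
\end{align*}
Now use \eqref{B2} for the first claim and \eqref{B1} for the second.
\end{proof}

\subsection{The proof of Theorem~\ref{MT1}}

Let $a\coloneqq-2/3$ if $s<5/4$, and $a\coloneqq0$ otherwise. Then
\begin{equation}\label{gap}
\max\{s,5/4\}<a+2 .
\end{equation}
By Lemma~\ref{L:F}, the map $F(u)\coloneqq Lu-B(u,u)$ is Lipschitz continuous
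on bounded sets, both from $E_s$ to $E_a$ and from $E_{5/4}$ to $E_0$. For
$p=(\sigma,u_0)\in[0,\infty)\times E_s$, set
\[
g_p\coloneqq U(\cdot)u_0+S\big(K(\sigma+\cdot)\big).
\]
By Lemma~\ref{L:S}, $g_p\in\rC(J,E_s)$ depends continuously on $p$. We call
$u\in\rC(J,E_s)$ a \emph{mild solution} on $J$ if $u=g_p+SF(u)$.

\medskip
\noindent\emph{Step 1: The contraction.}
For $R>0$, let $F_R$ be the composition of $F$ with the nearest-point
projection of $E_s$ onto its closed ball of radius $R$ about $0$. Then
$F_R:E_s\to E_a$ is globally Lipschitz continuous. In the norm
$\|u\|_{(\lambda)}\coloneqq\max_{t\in J}e^{-\lambda t}\|u(t)\|_{E_s}$ on
$\rC(J,E_s)$, \eqref{U} and \eqref{gap} give
\[
\|SF_R(u)-SF_R(w)\|_{(\lambda)}
\leq C_R\|u-w\|_{(\lambda)}\int_0^\infty e^{-\lambda\tau}\tau^{-(s-a)/2}\dtau
\leq\frac12\|u-w\|_{(\lambda)}
\]
for large $\lambda$. Thus $u=g_p+SF_R(u)$ has exactly one solution on every
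$J$. These solutions fit together to a function $u_p^R\in\rC([0,\infty),E_s)$.
Since $\|u_p^R-u_q^R\|_{(\lambda)}\leq2\|g_p-g_q\|_{(\lambda)}$, the map
$p\mapsto u_p^R\in\rC(J,E_s)$ is continuous.

\medskip
\noindent\emph{Step 2: The semiflow.}
A mild solution $u$ on $J$ equals $u_p^R$ as soon as $R>\max_J\|u\|_{E_s}$.
Hence mild solutions are unique, and one exists on $[0,t_*]$ if and only if
\[
\max_{[0,t_*]}\|u_p^R\|_{E_s}<R\qquad\text{for some $R>0$.}
\]
This condition holds for $t_*=0$, and by Step~1 it persists, with the same
$R$, under small changes of $(t_*,p)$. So there is a maximal mild solution
$u(\cdot\,;p)$ on an interval $[0,T^+(p))$ with $T^+(p)>0$, the set
$\{(t,p):0\leq t<T^+(p)\}$ is open in $[0,\infty)^2\times E_s$, and $u(t;p)$
is continuous on this set.

Let $t<T^+(p)$ and $q\coloneqq(\sigma+t,u(t;p))$. By the semigroup law,
$u(t+\cdot\,;p)$ is a mild solution for $q$, and $u(\cdot\,;p)|_{[0,t]}$
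followed by $u(\cdot\,;q)$ is a mild solution for $p$. Therefore
$T^+(p)=t+T^+(q)$ and $u(t+\cdot\,;p)=u(\cdot\,;q)$. This is the semiflow
property.

\medskip
\noindent\emph{Step 3: Mild and classical solutions coincide.}
A classical solution satisfies Duhamel's formula on $[\e,t]$ for $\e>0$. As
$F(u)$ is continuous in $E_a$ up to time $0$, letting $\e\to0$ shows that the
solution is mild.

Conversely, let $u$ be a mild solution on $J$. Then $u=U(\cdot)u_0+Sf$ with
$f\coloneqq F(u)+K(\sigma+\cdot)\in\rC(J,E_a)$. In view of \eqref{gap}, we may
apply Lemma~\ref{L:S} and \eqref{U} twice. The choice $(b,\theta)=(0,s/2)$
gives $u\in\rC^{s/2}(J,E_0)$. The choice $b=5/4$ with small $\theta$ shows
that $u:[\e,t_*]\to E_{5/4}$ is H\"older continuous for every $\e>0$. Hence
$f:[\e,t_*]\to E_0$ is H\"older continuous as well. By the linear fact stated
after Lemma~\ref{L:S}, with initial time $\e$, the function $u$ is a classical
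solution and has the regularity \eqref{reg}.\qed

\section{Existence of global weak solutions to \eqref{PB}}\label{Sec:3}

The only existence result we need is the linear theorem of J.-L.~Lions
\cite[Theorem~10.9]{Br11}. Let
\[
W(t_*)\coloneqq L_2(0,t_*;V)\cap H^1(0,t_*;V')\hookrightarrow\rC([0,t_*],L_2(\Om)).
\]
Suppose that $\fa(t;\cdot,\cdot)$, $t\in[0,t_*]$, are uniformly bounded
bilinear forms on $V$, measurable in $t$, such that
$\fa(t;u,u)\geq c\|\nabla u\|_2^2-C\|u\|_2^2$ with $c>0$. Then, for
$u_0\in L_2(\Om)$ and $K\in L_2(0,t_*;V')$, there is exactly one $u\in W(t_*)$
with $u(0)=u_0$ and
\[
\la u',\phi\ra+\fa(t;u,\phi)=\la K,\phi\ra\qquad\text{for a.e.\ $t$ and all $\phi\in V$.}
\]
Recall also that for $u,\phi\in W(t_*)$ the function $\la u,\phi\ra$ is
absolutely continuous, with derivative $\la u',\phi\ra+\la\phi',u\ra$
(polarize \cite[Chapter~III, Lemma~1.2]{Te77}).

\subsection{A retarded linear scheme}

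Let $u_0$ and $K$ be as in Theorem~\ref{MT2}. For $1\leq n\in\N$ we look for
$u_n$, extended by zero to negative times, such that $u_n(0)=u_0$ and
\begin{equation}\label{PBn}
u_n'=\mu\Delta u_n-B(w_n,u_n)+Lu_n+K\ \text{ in $V'$},\qquad
w_n(t)\coloneqq n\int_{t-2/n}^{t-1/n}u_n(\tau)\dtau .
\end{equation}

\begin{prop}\label{P:1}
Problem \eqref{PBn} has a solution $u_n$ which belongs to $W(t)$ and satisfies
\eqref{En} for every $t>0$.
\end{prop}

\begin{proof}
Suppose that $u_n$ is known up to time $k/n$, which is trivially so for $k=0$.
Then $w_n\in\rC([0,(k+1)/n],V)$ is known. On this interval the forms
\[
\fa(t;u,\phi)\coloneqq\mu\la\nabla u,\nabla\phi\ra+\la B(w_n(t),u),\phi\ra-\la Lu,\phi\ra
\]
are continuous in $t$ and uniformly bounded, by \eqref{B2}. By \eqref{B3} we
have $\la B(w_n,u),u\ra=0$, so \eqref{T} and Young's inequality give
\begin{equation}\label{coer}
\begin{aligned}
\fa(t;u,u)&\geq\mu\|\nabla u\|_2^2-\alpha\|u\|_2^2-|\beta|\,\|\nabla u\|_2\|u\|_2\\
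&\geq\frac\mu2\|\nabla u\|_2^2-(\gamma-1)\|u\|_2^2 .
\end{aligned}
\end{equation}
Lions' theorem provides a solution on $[0,(k+1)/n]$, which by uniqueness
extends the previous one. By induction, $u_n$ exists globally.

Testing \eqref{PBn} with $u_n$ and using \eqref{coer} and
$2\la K,u_n\ra\leq\|K\|_2^2+\|u_n\|_2^2$, we get
\[
\frac{\mathrm{d}}{\mathrm{d}t}\E(u_n)-2\gamma\E(u_n)
+\frac12\big(\mu\|\nabla u_n\|_2^2+\|u_n\|_2^2\big)\leq\frac12\|K\|_2^2 .
\]
Multiplication by $e^{-2\gamma t}$ and integration give \eqref{En}.
\end{proof}

Every test function $\phi$ on $[0,t]$ belongs to $W(t)$. Thus \eqref{PBn}, the
product rule, and \eqref{B3} yield
\begin{equation}\label{weakn}
\begin{aligned}
\la u_n(t),\phi(t)\ra-\la u_0,\phi(0)\ra
=\int_0^t\big[&\la u_n,\phi_t\ra-\mu\la\nabla u_n,\nabla\phi\ra+\la Lu_n+K,\phi\ra\\
&+\la B(w_n,\phi),u_n\ra\big]\dtau .
\end{aligned}
\end{equation}
Note that $B(w,\phi)=w\phi_x-\phi_yTw_x$ satisfies, by \eqref{T},
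\begin{equation}\label{Bphi}
\|B(w,\phi)\|_2\leq2\|\nabla\phi\|_\infty\|\nabla w\|_2,\qquad w\in V .
\end{equation}

\subsection{The proof of Theorem~\ref{MT2}}

Throughout, $t>0$ is arbitrary.

\medskip
\noindent\emph{Step 1: Weak convergence.}
By Proposition~\ref{P:1}, $(u_n)$ is bounded in $\rC([0,t],L_2(\Om))$ and in
$L_2(0,t;V)$. By Minkowski's inequality, $(w_n)$ is bounded in $L_2(0,t;V)$
too. We pass to a diagonal subsequence along which $(u_n)$ converges weakly in
$L_2(0,t;V)$ for every $t$, and we call the limit $u$. If $\psi:\R\to V$ is
continuous with compact support in $(0,t)$, then
\[
\int_0^t(w_n,\psi)_V\dtau=\int_0^t(u_n,\psi_n)_V\dtau,\qquad
\psi_n(\tau)\coloneqq n\int_{\tau+1/n}^{\tau+2/n}\psi(\rho)\,\mathrm{d}\rho,
\]
and $\psi_n\to\psi$ uniformly. Since such $\psi$ are dense in $L_2(0,t;V)$, we
conclude that
\begin{equation}\label{c1}
u_n\rightharpoonup u\quad\text{and}\quad w_n\rightharpoonup u\qquad\text{in $L_2(0,t;V)$.}
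\end{equation}

Next, let $\phi\in\rC_0^\infty(\Om)$ be independent of time. By \eqref{Bphi}
and the bounds above, the integrand in \eqref{weakn} is bounded in $L_2(0,t)$.
So the scalar functions $\la u_n,\phi\ra$ are bounded in $H^1(0,t)$. They
converge weakly to $\la u,\phi\ra$ in $L_2(0,t)$, and hence, by the
Arzel\`a--Ascoli theorem, they converge uniformly on $[0,t]$. Now
$\rC_0^\infty(\Om)$ is dense in the separable space $L_2(\Om)$, and $(u_n)$ is
bounded in $\rC([0,t],L_2(\Om))$. Therefore, after a change on a null set of
times, $u$ is weakly continuous in $L_2(\Om)$ and
\begin{equation}\label{c2}
u_n(\tau)\rightharpoonup u(\tau)\qquad\text{in $L_2(\Om)$ for every $\tau\geq0$.}
\end{equation}
In particular, $u(0)=u_0$. Assertions (i) and (iii) follow from
Proposition~\ref{P:1}, \eqref{c1}, \eqref{c2}, and the weak lower
semicontinuity of norms.

\medskip
\noindent\emph{Step 2: Local strong convergence.}
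Let $M,N\geq1$ be integers, and divide $Q\coloneqq(-M,M)\times(0,1)$ into
finitely many squares $Q_j$ of side $1/N$. Poincar\'e's inequality on each
square gives
\[
\|f\|_{L_2(Q)}^2\leq N^2\sum_j\Big(\int_{Q_j}f\dz\Big)^2+\frac1{N^2}\|\nabla f\|_2^2,
\qquad f\in V .
\]
We take $f=u_n(\tau)-u(\tau)$ and integrate over $\tau\in(0,t)$. As
$n\to\infty$, the first term on the right tends to zero, by \eqref{c2} and
dominated convergence. The second is at most $C/N^2$, with $C$ independent of
$n$ and $N$. Letting $N\to\infty$, we obtain
\begin{equation}\label{c3}
u_n\to u\qquad\text{in $L_2((0,t)\times Q)$.}
\end{equation}

\medskip
\noindent\emph{Step 3: The limit equation.}
Let $\phi$ be a test function on $[0,t]$, and choose $M$ so large that $\phi$
vanishes for $|x|\geq M$. The linear terms in \eqref{weakn} converge by
\eqref{c1} and \eqref{c2}. The functions $B(w_n,\phi)$ also vanish for
$|x|>M$, and by \eqref{Bphi} and \eqref{c1} they converge weakly to
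$B(u,\phi)$ in $L_2((0,t)\times Q)$. Together with \eqref{c3}, this gives
\begin{align*}
\int_0^t\la B(w_n,\phi),u_n\ra\dtau
&\to\int_0^t\int_\Om\big(u^2\phi_x-u\phi_yTu_x\big)\dz\dtau\\
&=-\int_0^t\int_\Om\big(2uu_x\phi+u\phi_yTu_x\big)\dz\dtau .
\end{align*}
Hence the limit of \eqref{weakn} is the identity in (ii).\qed

\end{document}
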